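\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Tsp}{T^{\mathrm{sp}}_G}
\newcommand{\Tct}{T^{\mathrm{ct}}_G}
\newcommand{\dvg}[1]{D_{#1}(\nu\,\|\,\mu)}
\newtcolorbox{titledbox}[1]{title={#1},colback=white,colframe=black,coltitle=black,colbacktitle=gray!20,fonttitle=\bfseries,boxrule=1pt,arc=3pt}

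\title{Approximating the $f$-divergence between two Ising models\\ without a marginal lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study relative-error approximation of the $f$-divergence between two Ising models. Feng and Fu reduced the $\chi^\alpha$-divergence to sampling and approximate counting when $\alpha$ is an integer and both models have a constant marginal lower bound. We give a reduction for every real $\alpha\ge1$ that allows arbitrary external fields. In their setting it also needs fewer samples and less accurate counting. The reduction takes polynomial time if the rows of the interaction matrices have $\ell_1$-norm $O(\log n)$, or if the relevant Glauber dynamics mix rapidly for all fields. This covers the spectral and uniqueness regimes and is new even for the TV-distance. It extends to a general class of $f$-divergences.

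We also show that some hypothesis is necessary. Unless $\mathsf{NP}=\mathsf{RP}$, no reduction works for all Ising models, even with oracles for every pinning. The problem is \#BIS-hard for ferromagnetic models with zero field, and the bound $O(\log n)$ is optimal under the randomized exponential time hypothesis.
\end{abstract}

\section{Introduction}

For positive distributions $\nu,\mu$ on a finite set and a convex function $f:(0,\infty)\to[0,\infty)$ with $f(1)=0$, the \emph{$f$-divergence} is
\[
\dvg{f}=\E_{\sigma\sim\mu}\, f\!\left(\frac{\nu(\sigma)}{\mu(\sigma)}\right).
\]
The choice $f(x)=\frac12|x-1|^\alpha$ with $\alpha\ge1$ is the \emph{$\chi^\alpha$-divergence}. Its case $\alpha=1$ is the \emph{total variation distance (TV-distance)}.

An \emph{Ising model} $(G,J,h)$ consists of a simple graph $G=(V,E)$, a symmetric matrix $J\in\mathbb R^{V\times V}$ supported on the edges, and external fields $h\in\mathbb R^V$. A configuration $\sigma\in\{\pm1\}^V$ has weight $w(\sigma)=\exp(\frac12\sigma^TJ\sigma+h^T\sigma)$. The partition function is $Z=\sum_\sigma w(\sigma)$ and the Gibbs distribution is $w/Z$. We write
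\[
n=|V|,\qquad m=|E|,\qquad N=1+n+m,\qquad \|J\|_\infty=\max_{v}\sum_u|J_{uv}|.
\]

\begin{problem}\label{prob}
Relative approximation of the $f$-divergence, for a fixed $f$.
\begin{itemize}
\item \textbf{Input}: Ising models $(G,J^\nu,h^\nu)$ and $(G,J^\mu,h^\mu)$ with Gibbs distributions $\nu$ and $\mu$, and $\eps\in(0,1)$.
\item \textbf{Output}: a number $\hat D$ with $\e^{-\eps}\dvg f\le\hat D\le\e^{\eps}\dvg f$.
\end{itemize}
\end{problem}

An \emph{FPRAS} solves the problem with probability at least $2/3$ in time $\poly(n/\eps)$. Real arithmetic and evaluations of $\exp$, $\ln$ and $f$ have unit cost. We use the oracle model of \cite{FLY25,FF26}.

\begin{definition}[oracles]
Given $\eps>0$, a \emph{sampling oracle} for an Ising model outputs, in time $\Tsp(\eps)$, a configuration whose law is within TV-distance $\eps$ of the Gibbs distribution. A \emph{counting oracle} outputs, in time $\Tct(\eps)$, a number that lies in $[\e^{-\eps}Z,\e^\eps Z]$ with probability at least $0.99$. Both costs are non-increasing in $\eps$ and at least $n+m$. The oracles are \emph{polynomial time} if the costs are $\poly(n/\eps)$.
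\end{definition}

For $s\in\mathbb R$, let $\mu_s$ and $Z_s$ be the Gibbs distribution and the partition function of the model with
\[
J^{(s)}=sJ^\nu+(1-s)J^\mu,\qquad h^{(s)}=sh^\nu+(1-s)h^\mu .
\]
Thus $\mu_0=\mu$ and $\mu_1=\nu$. A model is \emph{$b$-marginally bounded} if every spin takes each value with probability at least $b$, however the other spins are pinned.

Feng and Fu \cite{FF26} solved Problem~\ref{prob} for the $\chi^\alpha$-divergence under three assumptions: $\alpha$ is an integer, $\mu$ and $\nu$ are $b$-marginally bounded for a constant $b$, and each of $\mu_0,\mu_1,\dots,\mu_\alpha$ has both oracles. Their running time is
\begin{equation}\label{eq:FF}
O_{\alpha,b}\left(\Tct\Big(\frac{c\eps}{N^\alpha}\Big)+\frac{N^{2\alpha}}{\eps^2}\,\Tsp\Big(\frac{c\eps^2}{N^{2\alpha}}\Big)\right),\qquad c=c(\alpha,b)>0.
\end{equation}
They asked for an algorithm for real $\alpha$ in the tight parameter regime, for a larger class of functions $f$, and for a way to remove the marginal lower bound. Feng, Liu and Yang \cite{FLY25} had already raised the last question for the TV-distance. We address all three.

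Our hypothesis allows marginals to be arbitrarily small. For a distribution $\pi$, a set $S\subseteq V$ and $\tau\in\{\pm1\}^S$, let $\pi_S$ be the marginal on $S$, and let $\pi^\tau$ be the law of $\sigma_{V\setminus S}$ given $\sigma_S=\tau$.

\begin{definition}[stability]\label{def:stable}
A Gibbs distribution $\pi$ is \emph{$\kappa$-stable} if, for every $S$ that is a single vertex or an edge and all $\tau,\tau'\in\{\pm1\}^S$,
\[
\sum_{y\in\{\pm1\}^{V\setminus S}}\frac{\pi^\tau(y)^2}{\pi^{\tau'}(y)}\le\kappa .
\]
It is \emph{uniformly $\kappa$-stable} if the stronger bound $\pi^\tau(y)\le\kappa\,\pi^{\tau'}(y)$ holds for all such $S,\tau,\tau'$ and all $y$.
\end{definition}

For example, every product distribution is uniformly $1$-stable. Recall that the \emph{Glauber dynamics} repeatedly resamples a uniformly random spin from its conditional distribution.

\begin{proposition}\label{prop:stable}
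\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Every Ising model is uniformly $\e^{8\|J\|_\infty}$-stable. If it is $b$-marginally bounded, then $\|J\|_\infty\le\frac12\ln\frac1b$.
\item If the Glauber dynamics of $(G,J,h)$ has spectral gap at least $\xi/n$ for every $h$, then $(G,J,h)$ is $\xi^{-32}$-stable for every $h$.
\end{enumerate}
\end{proposition}

\subsection{Algorithm and hardness results for \texorpdfstring{$\chi^\alpha$}{chi-alpha}-divergence}

\begin{theorem}\label{thm:main}
Let $\alpha\ge1$ be a real constant. Suppose that $\mu$ and $\mu_\alpha$ are $\kappa$-stable, with $\kappa$ given, and have sampling oracles. Suppose also that $\mu$, $\nu$ and $\mu_\alpha$ have counting oracles. Then Problem~\ref{prob} for the $\chi^\alpha$-divergence can be solved with probability at least $2/3$ in time
\[
O_\alpha\left(\Tct(c\eps)+\frac K{\eps^2}\,\Tsp\Big(\frac{c\eps^2}{K}\Big)\right),\qquad K=\kappa^3N^{2\alpha+2},
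\]
where $c=c(\alpha)>0$. If $\mu$ and $\mu_\alpha$ are uniformly $\kappa$-stable, one can take $K=\kappa^2N^\alpha$.
\end{theorem}

If $\mu$ and $\nu$ are $b$-marginally bounded, then by Proposition~\ref{prop:stable}(i) both $\mu$ and $\mu_\alpha$ are uniformly $b^{-4(2\alpha-1)}$-stable. So Theorem~\ref{thm:main} contains the result of \cite{FF26}. Compared with \eqref{eq:FF}, the number of samples drops from $N^{2\alpha}/\eps^2$ to $N^\alpha/\eps^2$, the counting accuracy no longer depends on $N$, and $\mu_2,\dots,\mu_{\alpha-1}$ are not used.

\begin{corollary}\label{cor:regimes}
Let $\alpha\ge1$ be a real constant. The $\chi^\alpha$-divergence has an FPRAS if each of $\mu,\nu,\mu_\alpha$ satisfies one of the following conditions.
\begin{enumerate}[label=(\alph*)]
\item The Glauber dynamics of $(G,J,h')$ has mixing time at most a fixed polynomial in $n$ for every $h'\in\mathbb R^V$. This includes the \emph{spectral condition} $\lambda_{\max}(J)-\lambda_{\min}(J)\le1-\Omega(1)$.
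\item \emph{Uniqueness}: $J_{uv}=\frac12\ln\beta$ on every edge and $\frac{\Delta-2}\Delta\le\beta\le\frac\Delta{\Delta-2}$, where $\Delta\ge3$ bounds the degrees and may grow with $n$.
\item \emph{Ferromagnetic}: all entries of $J$ and $h$ are non-negative, and $\|J\|_\infty=O(\log n)$.
\end{enumerate}
There is no bound on the size of the external fields in any of the three cases.
\end{corollary}

Condition (a) also allows large row sums. For instance, it holds with high probability for the Sherrington--Kirkpatrick model at inverse temperature below $1/4$, where the marginal lower bound is $\e^{-\Omega(\sqrt n)}$.

Write $(G,\beta)$ for the model with $h=0$ and $J_{uv}=\frac12\ln\beta$ on every edge. The threshold that Feng and Fu found for integer $\alpha$ holds for all real $\alpha>1$.

\begin{theorem}\label{thm:threshold}
Fix a real $\alpha>1$, an integer $\Delta\ge3$ and $\beta_\nu,\beta_\mu\ge\frac{\Delta-2}\Delta$. Put $\beta_\alpha=\beta_\nu^\alpha/\beta_\mu^{\alpha-1}$. Consider the $\chi^\alpha$-divergence of $(G,\beta_\nu)$ from $(G,\beta_\mu)$ on $\Delta$-regular graphs $G$. It has an FPRAS if $\beta_\alpha\ge\frac{\Delta-2}\Delta$. Otherwise it has no FPRAS unless $\mathsf{NP}=\mathsf{RP}$.
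\end{theorem}

One would like to have Theorem~\ref{thm:main} with no hypothesis other than the oracles.

\begin{titledbox}{Questions}
\begin{itemize}[leftmargin=0.4cm]
\item Do oracles for the models $\mu_s$ always suffice, perhaps together with oracles for their pinnings?
\item Can the bound $\|J\|_\infty=O(\log n)$ be weakened, at least for ferromagnetic models?
\end{itemize}
\end{titledbox}

The next theorem gives negative answers under standard assumptions, already for the TV-distance. Here \#BIS is the problem of counting independent sets in a bipartite graph, which is conjectured to have no FPRAS (see \cite{DGGJ04}). The \emph{randomized exponential time hypothesis} (rETH) states that, for some $c>0$, no bounded-error randomized algorithm decides $k$-variable 3-SAT in time $O(2^{ck})$.

\begin{theorem}\label{thm:hard}
Fix a real $\alpha\ge1$. For each item below there is a family of pairs $(\nu,\mu)$, with parameters of absolute value $\poly(n)$, such that every $\mu_s$ with $0\le s\le\alpha$ has polynomial time sampling and counting oracles and the following holds.
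\begin{enumerate}[label=(\roman*)]
\item The oracles also exist under every pinning, and the $\chi^\alpha$-divergence has no FPRAS unless $\mathsf{NP}=\mathsf{RP}$.
\item Let $\Lambda(n)=\omega(\log n)$ be any given polynomial time computable function. The graphs have bounded degree, both models satisfy $\|J\|_\infty,\|h\|_\infty\le\Lambda(n)$, and the $\chi^\alpha$-divergence has no FPRAS unless rETH fails.
\item Both models are ferromagnetic with zero field, they differ on a single edge, and the $\chi^\alpha$-divergence has no FPRAS unless \#BIS has one.
\end{enumerate}
\end{theorem}

The TV-distance algorithm of \cite{FLY25} was applied in three regimes: spectral, antiferromagnetic uniqueness, and ferromagnetic with consistent fields. Corollary~\ref{cor:regimes} removes the marginal lower bound in the first two. By Theorem~\ref{thm:hard}(iii), it cannot be removed in the third unless \#BIS has an FPRAS. For the general reduction, a marginal lower bound $b=1/\poly(n)$ suffices, and by Theorem~\ref{thm:hard}(ii) the bound $b=n^{-\omega(1)}$ does not under rETH.

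\subsection{Algorithms for other \texorpdfstring{$f$}{f}-divergences}

Our algorithm uses only convexity of $f$, its order of vanishing at $1$, and its growth at $0$ and $\infty$. Throughout, let $t(z)=\min\{1,|z|\}$.

\begin{definition}[type]\label{def:type}
Let $\gamma,\alpha\ge1$, $\alpha'\le0$ and $k\ge0$ be real constants, and put
\[
\psi(z)=\e^{\alpha z}+\e^{\alpha'z},\qquad \Phi(z)=t(z)^\gamma\psi(z).
\]
A convex function $f$ has \emph{type} $(\gamma,\alpha,\alpha',k)$ if there is a constant $C_f$ such that
\[
\Phi(z)/C_f\le f(\e^z)\le C_f(1+|z|)^k\,\Phi(z)\qquad\text{for all }z\in\mathbb R .
\]
\end{definition}

The types below follow by comparing the two sides as $z\to0$ and $z\to\pm\infty$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
Divergence & $f(x)$ & Type\\
\hline
$\chi^\alpha$ & $\frac12|x-1|^\alpha$ & $(\alpha,\alpha,0,0)$\\
Kullback--Leibler & $x\ln x-x+1$ & $(2,1,0,1)$\\
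Reverse Kullback--Leibler & $x-1-\ln x$ & $(2,1,0,1)$\\
Jensen--Shannon & $\frac12\big(x\ln x-(x+1)\ln\frac{x+1}2\big)$ & $(2,1,0,0)$\\
Squared Hellinger & $\frac12(\sqrt x-1)^2$ & $(2,1,0,0)$\\
$a$-divergence, $a\ne0,1$ & $\frac{x^a-ax-1+a}{a(a-1)}$ & $(2,\max\{a,1\},\min\{a,0\},0)$\\
\hline
\end{tabular}
\end{center}

\begin{theorem}\label{thm:general}
Let $f$ have type $(\gamma,\alpha,\alpha',k)$. Suppose that $\mu_\alpha$ and $\mu_{\alpha'}$ are $\kappa$-stable with $\kappa$ given, that $\mu,\mu_\alpha,\mu_{\alpha'}$ have sampling oracles, and that $\mu,\nu,\mu_\alpha,\mu_{\alpha'}$ have counting oracles. Put
\[
H_*=\sum_{\{u,v\}\in E}|J^\nu_{uv}-J^\mu_{uv}|+\sum_{v\in V}|h^\nu_v-h^\mu_v|,\qquad M=(1+H_*)^k .
\]
Then Problem~\ref{prob} can be solved with probability at least $2/3$ in time
\[
O_f\left(\Tct\Big(\frac{c\eps}M\Big)+\frac{KM^2}{\eps^2}\,\Tsp\Big(\frac{c\eps^2}{KM^2}\Big)\right),\qquad K=\kappa^3N^{2\gamma+2},
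\]
where $c=c(f)>0$. If $\mu_\alpha$ and $\mu_{\alpha'}$ are uniformly $\kappa$-stable, one can take $K=\kappa^2N^\gamma$.
\end{theorem}

When $(\alpha,\alpha')=(1,0)$, only the two input models are involved. When $k=0$ we have $M=1$. For the two Kullback--Leibler divergences, the theorem gives a polynomial bound on the number of oracle calls when $\kappa$ and the parameters are polynomially bounded. For the last two rows of the table, \cite{FF26} assumes a marginal lower bound but samples only from $\mu$, so neither result contains the other.

\subsection{Related work and open problems}

\paragraph{Related work}
For product distributions, the TV-distance has an FPRAS \cite{FGJW23}, a deterministic approximation scheme \cite{FLL24} and a linear time algorithm \cite{ABG26}. Recent work treats mixtures of product distributions \cite{BCFM26} and latent-tree Ising models \cite{Fu26}. For unrestricted Ising models there is no FPRAS unless $\mathsf{NP}=\mathsf{RP}$ \cite{BGM25}. Theorem~\ref{thm:hard} differs from that result in that sampling and counting are easy on its instances.

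The closest works are \cite{FLY25} and \cite{FF26}. The former also handles arbitrarily small activities for the hardcore model in the uniqueness regime, by an argument specific to that model. Li and Yang \cite{LY26} recently gave deterministic algorithms for the TV-distance between Ising models. They assume bounded degree, a common constant interaction and fields in a fixed compact interval, so their models are marginally bounded.

Our estimator is a weighted form of the coverage estimator of Karp, Luby and Madras \cite{KLM89}, with indicators replaced by conditional probabilities. Importance sampling was used for the TV-distance in \cite{FGJW23}. The encoding of \#BIS by a ferromagnet with fields of both signs is due to Goldberg and Jerrum \cite{GJ07}. The hardness half of Theorem~\ref{thm:threshold} follows the reduction of \cite{FF26}.

\paragraph{Open problems}
We do not know whether stability can be replaced by oracles for \emph{all external fields}. Corollary~\ref{cor:regimes}(a) shows this when the sampler is the Glauber dynamics, and Theorem~\ref{thm:hard}(i) shows that oracles for all pinnings are not enough. We also do not know whether the exponent of $N$ must grow with $\alpha$, or whether our algorithm can be derandomized.

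\section{Algorithm overview}

The reductions of \cite{FLY25,FF26} bound the divergence from below by a distance between the parameters. No such bound holds without a marginal lower bound. If $h^\mu_v=-n$ and $h^\nu_v=-n+1$ at an isolated vertex $v$, and the models agree elsewhere, then the divergence is exponentially small. It is governed by the event $\sigma_v=+1$, which no sampler is likely to produce. Our algorithm finds such events and samples them deliberately.

\subsection{Reducing to a bounded function}

The log-likelihood ratio $L=\ln(\nu/\mu)$ is a quadratic polynomial, and
\[
|\e^L-1|^\alpha=\Theta\big(t(L)^\alpha(1+\e^{\alpha L})\big).
\]
The factor $1+\e^{\alpha L}$ turns $\mu$ into a weighted sum of $\mu$ and $\mu_\alpha$. So it is enough to estimate the mean of a function bounded by $t(L)^\alpha$ under each of these two models. No binomial expansion is needed, and $\alpha$ can be real.

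The constant term of $L$ is $-\ln(Z_1/Z_0)$, and it may be needed to exponentially small error. We obtain it with the same estimator, starting from the value suggested by one sample.

\subsection{Estimating a small mean}

Let $\pi$ be a stable model and $Q$ a quadratic polynomial. We draw one sample $X\sim\pi$ and expand $Q$ around $X$. The expansion has $N$ terms, each supported on the event that a set $S$ of at most two spins disagrees with $X$. This gives an upper envelope $U$ for $t(Q)^\gamma$, up to a factor $N^{\gamma-1}$.

The main point is that the mean of $U$ exceeds that of $t(Q)^\gamma$ by at most a polynomial factor. Indeed, a large coefficient forces $|Q|$ to be large at $X$ or at one of its local flips, and stability shows that this flip carries enough probability. To sample the event attached to $S$, we overwrite $S$ in a fresh sample and reweight. Stability also bounds the variance of these weights.

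\subsection{Organization of the paper}

Section~\ref{sec:stable} proves the criteria for stability. Section~\ref{sec:est} gives the estimator, and Section~\ref{sec:alg} applies it to $f$-divergences. Section~\ref{sec:hard} proves the hardness results.

\section{Criteria for stability}\label{sec:stable}

For $S\subseteq V$ and $g\in\mathbb R^{V\setminus S}$, let $\Psi_S(g)$ be the logarithm of the partition function on $V\setminus S$ with the interactions of $J$ and the fields $g$. This is a convex function of $g$. Write
\[
\nabla_d\Psi_S(g)=\Psi_S(g+d)+\Psi_S(g-d)-2\Psi_S(g).
\]
Let $J_v$ be the row of $v$, restricted to $V\setminus S$. The distribution $\pi^\tau$ is the Ising model on $V\setminus S$ with fields $g_\tau=h_{V\setminus S}+\sum_{v\in S}\tau_vJ_v$. With $d=g_\tau-g_{\tau'}=\sum_{v\in S}(\tau_v-\tau'_v)J_v$, direct substitution gives
\begin{equation}\label{eq:ratio}
\ln\frac{\pi^\tau(y)}{\pi^{\tau'}(y)}=d^Ty-\big(\Psi_S(g_\tau)-\Psi_S(g_{\tau'})\big),\qquad
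\ln\sum_y\frac{\pi^\tau(y)^2}{\pi^{\tau'}(y)}=\nabla_d\Psi_S(g_\tau).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
(i) Both terms on the right of the first identity in \eqref{eq:ratio} have absolute value at most $\|d\|_1\le4\|J\|_\infty$. This proves uniform stability. For the second claim, pinning the neighbors of $v$ adversarially gives one of its values probability $1/(1+\exp(2|h_v|+2\sum_u|J_{uv}|))$, and this must be at least $b$.

(ii) The gap assumption says that $\xi\Var_\pi(\varphi)\le\sum_v\E_\pi\Var(\varphi\mid\sigma_{V\setminus\{v\}})$ for all functions $\varphi$ and all fields. Fix $v$ and arbitrary fields $g$ on $V\setminus\{v\}$, and choose $h_v$ so that $\sigma_v$ is unbiased. Let $P_\pm$ be the law of the other spins given $\sigma_v=\pm1$. Taking $\varphi=\sigma_v$ gives
\[
\xi\le\sum_y\frac{2P_+(y)P_-(y)}{P_+(y)+P_-(y)}\le\sum_y\sqrt{P_+(y)P_-(y)}=\exp\Big(-\tfrac12\nabla_{J_v}\Psi_{\{v\}}(g)\Big).
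\]
Hence, for $S=\{v\}$,
\begin{equation}\label{eq:second}
\nabla_{J_v}\Psi_S(g)\le2\ln(1/\xi)\qquad\text{for all }g.
\end{equation}
Now let $S=\{u,v\}$. As $g_u\to+\infty$, we have $\Psi_{\{v\}}(g)-g_u\to\Psi_S(g_{V\setminus S}+J_u)$. The terms $\pm J_{uv}$ cancel in the second difference, so \eqref{eq:second} holds for this $S$ too.

The identity $\nabla_{4a}\Psi_S(g)=\sum_{i=-3}^{3}(4-|i|)\nabla_a\Psi_S(g+ia)$, with $a=J_v$, now gives $\nabla_{4J_v}\Psi_S(g)\le32\ln(1/\xi)$ for $v\in S$ and all $g$. The map $d\mapsto\nabla_d\Psi_S(g)$ is convex, even and zero at $0$. The vector $d$ in \eqref{eq:ratio} is a convex combination of $0$ and the vectors $\pm4J_v$ with $v\in S$. Therefore $\nabla_d\Psi_S(g_\tau)\le32\ln(1/\xi)$.
\end{proof}

\section{Algorithm for functions of a quadratic polynomial}\label{sec:est}

Let $\cS$ consist of the empty set, the singletons of $V$ and the edges, so that $|\cS|=N$. A \emph{polynomial on $G$} is a linear combination of the monomials $\prod_{v\in S}\sigma_v$ with $S\in\cS$. In this section, constants depend only on $\gamma$.

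\begin{lemma}\label{lem:est}
Fix $\gamma\ge1$. Let $\pi$ be a $\kappa$-stable Ising model on $G$ with a sampling oracle, and let $Q$ be a polynomial on $G$. Let $g(\sigma)$ be computable from $Q(\sigma)$ in constant time, with $|g|\le t(Q)^\gamma$. Given $\eta\in(0,1)$, one can compute a number $\hat g$ such that
\[
|\hat g-\E_\pi g|\le\eta\,\E_\pi\big[t(Q)^\gamma\big]
\]
with probability at least $0.99$. The time is $O\big(K\eta^{-2}\,\Tsp(c\eta^2/K)\big)$ for a constant $c>0$. Here $K=\kappa^3N^{2\gamma+2}$, or $K=\kappa^2N^\gamma$ if $\pi$ is uniformly $\kappa$-stable.
\end{lemma}

Put $u=t(Q)^\gamma$ and $I=\E_\pi u$.

\subsection{The envelope}

Fix a configuration $X$, and let $X^T$ denote $X$ with the spins in $T$ flipped. For $S\in\cS$, let $x_S(\sigma)$ be the indicator that $\sigma_S=-X_S$, with $x_\emptyset=1$. Substituting $\sigma_v=X_v(1-2x_{\{v\}})$ into $Q$ and applying M\"obius inversion gives
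\[
Q=\sum_{S\in\cS}a_Sx_S,\qquad a_S=\sum_{T\subseteq S}(-1)^{|S\setminus T|}Q(X^T).
\]
Define
\[
\lambda_S=t(a_S)^\gamma,\qquad U=\sum_{S\in\cS}\lambda_Sx_S,\qquad p_S=\E_\pi x_S,\qquad B=\E_\pi U=\sum_{S\in\cS}\lambda_Sp_S .
\]
The function $t$ is even and subadditive. Together with convexity of the $\gamma$-th power, this gives
\begin{equation}\label{eq:envelope}
u\le N^{\gamma-1}U,\qquad \lambda_S\le4^{\gamma-1}\sum_{T\subseteq S}u(X^T).
\end{equation}

\begin{lemma}\label{lem:envelope}
If $X\sim\pi$, then with probability at least $0.996$ we have $B=O(\kappa N^2I)$. If $\pi$ is uniformly $\kappa$-stable, the bound improves to $B=O(\kappa NI)$.
\end{lemma}

\begin{proof}
Put $\rho_\emptyset=1$, and for nonempty $T\in\cS$ put $\rho_T=\pi^{X_T}(X_{V\setminus T})/\pi^{-X_T}(X_{V\setminus T})$. Then
\[
\frac{\pi(X^T)}{\pi(X)}=\frac{p_T}{\pi_T(X_T)\,\rho_T}\ge\frac{p_T}{\rho_T}.
\]
Also $p_S\le p_T$ whenever $T\subseteq S$. By \eqref{eq:envelope},
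\[
B\le4^{\gamma-1}\Big(\max_{T\in\cS}\rho_T\Big)A,\qquad\text{where}\quad A=\sum_{S\in\cS}\sum_{T\subseteq S}\frac{\pi(X^T)}{\pi(X)}\,u(X^T).
\]
The map $X\mapsto X^T$ is a bijection, so each term of $A$ has expectation exactly $I$. Hence $\E A\le4NI$. By stability,
\[
\E\rho_T=\sum_\tau\pi_T(\tau)\sum_y\frac{\pi^\tau(y)^2}{\pi^{-\tau}(y)}\le\kappa,
\]
so $\E\max_T\rho_T\le\kappa N$. By Markov's inequality, with probability at least $1-2/500$ we have both $A\le2000NI$ and $\max_T\rho_T\le500\kappa N$. Under uniform stability, $\max_T\rho_T\le\kappa$ always.
\end{proof}

\subsection{The estimator}

For a configuration $Y$, let $Y^{[S]}$ be $Y$ with the spins in $S$ overwritten by $-X_S$. Let
\[
q_S(Y)=\pi\big(\sigma_S=-X_S\mid\sigma_{V\setminus S}=Y_{V\setminus S}\big),\qquad q_\emptyset=1 .
\]

\begin{titledbox}{Algorithm for Lemma~\ref{lem:est}}
Let $r=\lceil CK/\eta^2\rceil$ for a large constant $C$.
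\begin{itemize}[leftmargin=0.4cm]
\item Draw $X,Y_1,\dots,Y_r$ independently from the sampling oracle with error $\frac1{500(r+1)}$. Compute the numbers $\lambda_S$ from $X$.
\item Return the average $\hat g$ of $\Xi(Y_1),\dots,\Xi(Y_r)$, where
\[
\Xi(Y)=\sum_{S\in\cS:\,\lambda_S>0}\lambda_S\,q_S(Y)\,\frac{g(Y^{[S]})}{U(Y^{[S]})}.
\]
\end{itemize}
\end{titledbox}

The denominators are positive because $U(Y^{[S]})\ge\lambda_S$.

\begin{proof}[Proof of Lemma~\ref{lem:est}]
The oracle's outputs can be coupled with exact samples, with total failure probability at most $0.002$. So assume that the samples are exact, and fix an $X$ that satisfies Lemma~\ref{lem:envelope}. Let $Y\sim\pi$.

\emph{Mean.} For every function $\varphi$ we have $\E[q_S(Y)\varphi(Y^{[S]})]=\E_\pi[x_S\varphi]$. By \eqref{eq:envelope}, $g$ vanishes wherever $U$ does. Therefore
\[
\E\,\Xi=\sum_{\sigma:\,U(\sigma)>0}\pi(\sigma)\sum_S\lambda_Sx_S(\sigma)\frac{g(\sigma)}{U(\sigma)}=\E_\pi g .
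\]
The same calculation with $|g|$ gives $\E|\Xi|\le I$.

\emph{Second moment.} By \eqref{eq:envelope},
\begin{equation}\label{eq:xi}
|\Xi(Y)|\le N^{\gamma-1}\sum_S\lambda_Sq_S(Y).
\end{equation}
Let $S\ne\emptyset$, $\tau=-X_S$ and $y=Y_{V\setminus S}$. Bayes' rule gives $q_S(Y)=p_S\,\pi^\tau(y)/\pi_{V\setminus S}(y)$, where $\pi_{V\setminus S}=\sum_{\tau'}\pi_S(\tau')\pi^{\tau'}$. By convexity of $z\mapsto1/z$,
\[
\E\,q_S^2=p_S^2\sum_y\frac{\pi^\tau(y)^2}{\pi_{V\setminus S}(y)}\le p_S^2\sum_{\tau'}\pi_S(\tau')\sum_y\frac{\pi^\tau(y)^2}{\pi^{\tau'}(y)}\le\kappa p_S^2 .
\]
This also holds for $S=\emptyset$, since $\kappa\ge1$. Minkowski's inequality in \eqref{eq:xi} yields
\[
\E\,\Xi^2\le\kappa N^{2\gamma-2}B^2=O(\kappa^3N^{2\gamma+2}I^2).
\]
Under uniform stability, $q_S\le\kappa p_S$ pointwise. Then \eqref{eq:xi} gives $|\Xi|\le\kappa N^{\gamma-1}B$, so
\[
\E\,\Xi^2\le\kappa N^{\gamma-1}B\;\E|\Xi|=O(\kappa^2N^\gamma I^2).
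\]
In both cases $\E\,\Xi^2=O(KI^2)$. For large $C$, Chebyshev's inequality gives $|\hat g-\E_\pi g|\le\eta I$ with probability at least $0.996$. The total failure probability is at most $0.01$.

\emph{Running time.} The functions $Q$, $U$ and the log-weight of $\pi$ are polynomials on $G$. The value and the gradient of such a polynomial at a given point take $O(N)$ time to compute. After that, its value following any change on a vertex or an edge takes constant time. So the numbers $\lambda_S$, and each $\Xi(Y_i)$, cost $O(N)$ time. This is dominated by the cost of sampling.
\end{proof}

\section{Algorithm for \texorpdfstring{$f$}{f}-divergence}\label{sec:alg}

We now prove Theorem~\ref{thm:general}. In this section, constants depend only on $f$. If the two models have identical parameters, the algorithm returns $0$, so assume that they do not. Put
\[
H=\ln\frac{w_\nu}{w_\mu},\qquad \ell=\ln\frac{Z_1}{Z_0},\qquad L=H-\ell=\ln\frac\nu\mu .
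\]
Then $H$ is a non-constant polynomial on $G$ with $|H|\le H_*$. Since $\e^\ell=\E_\mu\e^H$, we have $|L|\le2H_*$. Let
\[
D=\dvg f,\qquad P=\E_\mu\Phi(L)>0,\qquad \delta=\min\{1,P^{1/\gamma}\}.
\]
Definition~\ref{def:type} gives $P=O(D)$. The numbers $P$ and $\delta$ appear only in the analysis.

\subsection{Changing the normalization}

The following lemma shows that it is enough to know $\ell$ to within $O(\eps\delta/M)$.

\begin{lemma}\label{lem:shift}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $|y|\le\min\{1,100\delta\}$, then $\E_\mu\psi(L+y)=O(1+P)$ and $\E_\mu\Phi(L+y)=O(P)$.
\item If $|a-1|\le\delta/2$, then $|\E_\mu f(a\e^L)-D|=O(MP\,|a-1|/\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\psi(z+y)=O(\psi(z))$ for $|y|\le1$. Also $\psi(z)=O(1+\Phi(z))$, because $\psi$ is bounded on $[-1,1]$ and equals $\Phi$ elsewhere. This gives the first bound. Next, $t(z+y)^\gamma=O(t(z)^\gamma+|y|^\gamma)$, so
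\[
\E_\mu\Phi(L+y)=O\big(P+\delta^\gamma(1+P)\big)=O(P).
\]
The last step uses $\delta^\gamma\le\min\{1,P\}$.

(ii) The function $F(a)=\E_\mu f(a\e^L)$ is convex and non-negative, and $F(1)=D$. For $a=1\pm\delta/2$ we have $|\ln a|\le\delta$, so Definition~\ref{def:type} and (i) give $F(1\pm\delta/2)=O(MP)$. For $\theta\in[0,1]$, convexity gives
\[
-\theta F(1\mp\delta/2)\le F(1\pm\theta\delta/2)-F(1)\le\theta F(1\pm\delta/2).
\]
Take $\theta=2|a-1|/\delta$.
\end{proof}

\subsection{Changing the measure}

\begin{lemma}\label{lem:tilt}
Let $\eta\le1/4$, and suppose that $\hat Z_s\in[\e^{-\eta}Z_s,\e^\eta Z_s]$ is known for $s\in\{0,\alpha,\alpha'\}$. Let $Q=H-\hat\ell$ for a given number $\hat\ell$, and let $\gamma'\in\{1,\gamma\}$. Let $\varphi$ be computable in constant time, with $|\varphi(Q)|\le A\,t(Q)^{\gamma'}\psi(Q)$ for a given $A>0$. Then two calls to Lemma~\ref{lem:est} estimate $\E_\mu\varphi(Q)$, with probability at least $0.98$, within additive error
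\[
O(\eta A)\cdot\E_\mu\big[t(Q)^{\gamma'}\psi(Q)\big].
\]
\end{lemma}

\begin{proof}
We have $\mu(\sigma)\e^{sQ(\sigma)}=m_s\mu_s(\sigma)$, where $m_s=\e^{-s\hat\ell}Z_s/Z_0$. Put $g=\varphi(Q)/(A\psi(Q))$ and $I_s=\E_{\mu_s}t(Q)^{\gamma'}$. Then $|g|\le t(Q)^{\gamma'}$, and
\[
\E_\mu\varphi(Q)=A\sum_{s\in\{\alpha,\alpha'\}}m_s\,\E_{\mu_s}g,\qquad
\E_\mu\big[t(Q)^{\gamma'}\psi(Q)\big]=\sum_{s\in\{\alpha,\alpha'\}}m_sI_s .
\]
Lemma~\ref{lem:est} estimates $\E_{\mu_s}g$ within $\eta I_s$. We know $m_s$ within a factor $\e^{\pm2\eta}$, and $|\E_{\mu_s}g|\le I_s$. So each product $m_s\E_{\mu_s}g$ is estimated within $O(\eta)m_sI_s$.
\end{proof}

\subsection{Putting everything together}

Let $\eta=c_0\eps/M$, where $c_0\le1/4$ is a small constant. To \emph{project} a number onto a closed interval means to take the nearest point of the interval. This never increases the distance to a point of the interval.

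\begin{titledbox}{Algorithm for $f$-divergence}
\begin{enumerate}[leftmargin=0.6cm]
\item Call the counting oracles with error $\eta$ to get $\hat Z_s$ for $s\in\{0,1,\alpha,\alpha'\}$. Let $\cI$ be the closed interval of length $4\eta$ centered at $\ln(\hat Z_1/\hat Z_0)$.
\item Draw $Y$ from the sampling oracle for $\mu$ with error $0.01$. Let $\ell_1$ be the projection of $H(Y)$ onto $\cI$.
\item Use Lemma~\ref{lem:tilt} with $\gamma'=1$ and $A=1$ to get an estimate $\hat m$ of $\E_\mu[\e^{H-\ell_1}-1]$. Let $\e^{\ell_2}$ be the projection of $\e^{\ell_1}(1+\hat m)$ onto $\{\e^z:z\in\cI\}$.
\item Use Lemma~\ref{lem:tilt} with $\gamma'=\gamma$ and $A=2^kC_fM$ to estimate $\E_\mu f(\e^{H-\ell_2})$. Return this estimate as $\hat D$.
\end{enumerate}
\end{titledbox}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
With probability at least $0.96$, all counts in Step 1 are accurate. Then $\ell\in\cI$, so $\ell_1$ and $\ell_2$ are both within $4\eta\le1$ of $\ell$.

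Consider Step 2. Since $\psi\ge1$, we have $\E_\mu t(L)^\gamma\le P$. By Markov's inequality, allowing for the sampling error, $t(L(Y))^\gamma\le100P$ with probability at least $0.98$. On this event,
\[
|\ell-\ell_1|\le\min\{|L(Y)|,1\}=t(L(Y))\le\min\{1,100\delta\}.
\]
So Lemma~\ref{lem:shift}(i) applies to $Q_1=H-\ell_1=L+(\ell-\ell_1)$.

Step 3 is a valid call, because $|\e^z-1|\le t(z)\max\{1,\e^z\}\le t(z)\psi(z)$. Put $a=\e^{\ell-\ell_2}$. We claim that if the call succeeds, then
\begin{equation}\label{eq:a}
|a-1|=O(\eta\delta).
\end{equation}
If $P>1$, then $\delta=1$ and the claim follows from $|\ell-\ell_2|\le4\eta$. If $P\le1$, H\"older's inequality and Lemma~\ref{lem:shift}(i) give
\[
\E_\mu[t(Q_1)\psi(Q_1)]\le\big(\E_\mu\Phi(Q_1)\big)^{1/\gamma}\big(\E_\mu\psi(Q_1)\big)^{1-1/\gamma}=O(\delta).
\]
So $\hat m$ is within $O(\eta\delta)$ of $\E_\mu[\e^{Q_1}-1]=\e^{\ell-\ell_1}-1$. Hence $|\e^{\ell_2}-\e^\ell|=O(\eta\delta)\e^{\ell_1}$, which proves \eqref{eq:a}. For small $c_0$ we get $|a-1|\le\delta/2$ and $|\ln a|\le\delta$.

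In Step 4, the polynomial $Q_2=H-\ell_2=L+\ln a$ satisfies $1+|Q_2|\le2(1+H_*)$. The call is therefore valid by Definition~\ref{def:type}. If it succeeds, Lemmas~\ref{lem:tilt} and~\ref{lem:shift}(i) give
\[
|\hat D-\E_\mu f(a\e^L)|=O(\eta M)\,\E_\mu\Phi(Q_2)=O(\eta MP).
\]
By Lemma~\ref{lem:shift}(ii) and \eqref{eq:a}, also $|\E_\mu f(a\e^L)-D|=O(\eta MP)$. Since $P=O(D)$ and $\eta M=c_0\eps$, a small enough $c_0$ gives $|\hat D-D|\le\eps D/2$. This implies $\e^{-\eps}D\le\hat D\le\e^\eps D$.

The failure probability is at most $0.04+0.02+0.02+0.02=0.1$. The algorithm makes at most four counting calls, one direct sampling call and four calls to Lemma~\ref{lem:est}, which gives the stated time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $\frac12|x-1|^\alpha$ has type $(\alpha,\alpha,0,0)$. Apply Theorem~\ref{thm:general}, in which now $\mu_{\alpha'}=\mu$ and $M=1$.
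\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regimes}]
It suffices to show that each condition gives polynomial time oracles and $\kappa$-stability for a known $\kappa=\poly(n)$.

(a) Mixing time at most $p(n)$ implies spectral gap at least $1/(1+2p(n))$ \cite[Theorem~12.5]{LP17}. Proposition~\ref{prop:stable}(ii) then gives $\kappa=\poly(n)$. The dynamics is a sampling oracle. It also samples under any pinning, since a pinning is approximated arbitrarily well by large fields. Self-reducibility \cite{JVV86} gives a counting oracle. Under the spectral condition, the mixing time is $O(n\log n)$ for all fields \cite{AJKPV22}.

(b) Polynomial time oracles exist for arbitrary fields \cite{CCYZ25}. Moreover $\|J\|_\infty\le\frac\Delta2\ln\frac\Delta{\Delta-2}\le3$, so Proposition~\ref{prop:stable}(i) applies.

(c) Ferromagnetic models with zero field have polynomial time counting \cite{JS93} and sampling \cite{RW99} oracles. Non-negative fields reduce to this case by adding one vertex. Proposition~\ref{prop:stable}(i) gives $\kappa=\poly(n)$.
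\end{proof}

\section{Proofs of the hardness results}\label{sec:hard}

In this section $D=\dvg{\chi^\alpha}$, the norm $\|\cdot\|_\alpha$ is that of $L^\alpha(\mu)$, and constants may depend on $\alpha$. Instances of bounded size are solved by brute force, so we assume that all instances are large.

\subsection{The threshold for real \texorpdfstring{$\alpha$}{alpha}}

We use the following result of \cite{SS14,GSV16}. For fixed $\Delta\ge3$ and $0<\beta<\frac{\Delta-2}\Delta$, no polynomial time randomized algorithm approximates the partition function of $(G,\beta)$ on $\Delta$-regular graphs within a constant factor, unless $\mathsf{NP}=\mathsf{RP}$.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
The model $\mu_\alpha$ is $(G,\beta_\alpha)$. For fixed $\beta\ge\frac{\Delta-2}\Delta$, the model $(G,\beta)$ satisfies (b) or (c) of Corollary~\ref{cor:regimes}. This proves the algorithmic half, and shows that $Z_0$ and $Z_1$ can be approximated in both cases.

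For hardness, let $R=\nu/\mu$. Since $\|R\|_\alpha\ge\E_\mu R=1$, the triangle inequality gives
\[
\|R\|_\alpha\le1+\|R-1\|_\alpha\le3\|R\|_\alpha .
\]
Here $\|R-1\|_\alpha=(2D)^{1/\alpha}$ and $\|R\|_\alpha^\alpha=Z_0^{\alpha-1}Z_\alpha/Z_1^\alpha$. An FPRAS for $D$ would therefore approximate $Z_\alpha$ within a constant factor, which is hard when $\beta_\alpha<\frac{\Delta-2}\Delta$.
\end{proof}

\subsection{Divergences governed by a rare event}

The first two parts of Theorem~\ref{thm:hard} hide a hard problem inside a rare event. The next lemma shows that the divergence detects it.

\begin{lemma}\label{lem:rare}
Suppose that $\nu\propto\mu\,\e^H$, where $H$ is integer-valued. Let $p=\mu(H\ne0)$. If $p\le\e^{-\alpha}/20$ and $\E_\mu[\e^{\alpha|H|}\mathbf 1_{H\ne0}]\le2\e^\alpha p$, then $D=\Theta(p)$.
\end{lemma}

\begin{proof}
Let $W=\e^H$ and $\bar W=\E_\mu W$, so that $2D=\bar W^{-\alpha}\|W-\bar W\|_\alpha^\alpha$. Since $|W-1|\le\e^{|H|}\mathbf 1_{H\ne0}$, we have $|\bar W-1|\le2\e^\alpha p\le\frac1{10}$ and $\|W-1\|_\alpha^\alpha\le2\e^\alpha p$. The upper bound follows from $\|W-\bar W\|_\alpha\le2\|W-1\|_\alpha$. For the lower bound, $|W-\bar W|\ge1-\frac1\e-\frac1{10}\ge\frac12$ whenever $H\ne0$.
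\end{proof}

We use variables $x_i=(1+\sigma_i)/2\in\{0,1\}$. For a quadratic polynomial $\cE(x)$, the weight $\e^{-\cE(x)}$ is an Ising weight times an explicit constant, which we ignore.

Call a model on $r$ variables \emph{frozen} if one efficiently computable configuration $x^*$ has at least $\e^{2r}$ times the weight of any other. The other configurations then have total weight at most $\e^{-r}w(x^*)$. A frozen model has polynomial time oracles. If $\eps\ge\e^{-r}$, they return $x^*$ and $w(x^*)$. Otherwise they enumerate all $2^r\le1/\eps$ configurations. The same applies to any pinning of the model in which one computable completion dominates all others by the factor $\e^{2r}$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}(i)]
Let $\Gamma$ be a graph on $\{1,\dots,n\}$ and let $1\le k<n$. It is $\mathsf{NP}$-hard to decide whether $\Gamma$ has an independent set of size $k$. Let $e(x)$ count the edges of $\Gamma$ with both ends in the support of $x$. Define
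\[
d(x)=\sum_ix_i-k-1,\qquad S(x)=\sum_ii\,x_i,\qquad
\cE=n^8(2d^2+d)+n^4(d+1)S+2n\,e .
\]
This is a quadratic polynomial. Let $w_\mu=\e^{-\cE}$ and $w_\nu=\e^{-\cE+d}$, so that $\mu_s$ has energy $\cE-sd$. For $0\le s\le\alpha$, this energy differs from $n^8(2d^2+d)$ by at most $2n^7$. On the integers, $2d^2+d$ equals $0$ at $d=0$, equals $1$ at $d=-1$, and is at least $3$ elsewhere. It is strictly monotone on each side of $0$.

\emph{Oracles.} Fix $s$ and a pinning. The values of $d$ on its completions form an interval of integers.

If the interval contains $0$, let $x^*$ be the completion with $d=0$ whose free ones occupy the smallest free indices. Any other completion with $d=0$ has $S$ larger by at least $1$, and so has energy larger by at least $n^4-n^3$. Any completion with $d\ne0$ has energy larger by at least $n^8-4n^7$.

If the interval does not contain $0$, let $x^*$ be the all-zero or all-one completion, whichever has $d$ closer to $0$. No other completion has the same value of $d$, so all others have energy larger by at least $n^8-4n^7$.

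In both cases the gap is at least $2n$. So $\mu_s$ is frozen under every pinning.

\emph{Hardness.} The term $(d+1)S$ vanishes when $d=-1$. Under $w_\mu$, these configurations have total weight
\[
Z^-=\e^{-n^8}\sum_{x:\,\sum_ix_i=k}\e^{-2n\,e(x)}\ge\e^{-n^8-n^3}.
\]
The configurations with $d\notin\{0,-1\}$ have total weight at most $2^n\e^{-3n^8+2n^7}\le Z^-$, even after each weight is multiplied by $\e^{\alpha|d|}$. With no pinning, $x^*$ has $d=0$. Thus $p=\mu(d\ne0)\le\e^{-n}$ and $p=\Theta(Z^-/w_\mu(x^*))$, and Lemma~\ref{lem:rare} applies with $H=d$. We obtain
\[
D\cdot w_\mu(x^*)\,\e^{n^8}=\Theta\Big(\sum_{x:\,\sum_ix_i=k}\e^{-2n\,e(x)}\Big).
\]
The sum is at least $1$ if $\Gamma$ has an independent set of size $k$, and at most $2^n\e^{-2n}$ otherwise. An FPRAS would give $\mathsf{NP}\subseteq\mathsf{BPP}$, and hence $\mathsf{NP}=\mathsf{RP}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(ii)]
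By the sparsification lemma \cite{IPZ01}, rETH rules out time $2^{o(k)}$ for 3-SAT with $k$ variables and $O(k)$ clauses. Given such a formula, introduce a Boolean variable for each literal, two slack variables $s_C,s'_C$ for each clause $C=(l_1\vee l_2\vee l_3)$, and one more variable $z$. Impose the integer equations
\[
y_i+\bar y_i=z\quad\text{for each variable }y_i,\qquad l_1+l_2+l_3=z+s_C+s'_C\quad\text{for each clause }C .
\]
The only solution with $z=0$ is the zero vector. A solution with $z=1$ exists if and only if the formula is satisfiable.

Replace each occurrence of a variable by a fresh copy, and link the copies of each variable in a path of equations $x=x'$. There are now $r=\Theta(k)$ variables. Each lies in at most three equations, and each equation has at most six variables. Let $z_1$ be a copy of $z$, and let $\Pi(x)$ be the sum, over all equations, of the squared difference of the two sides. Define
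\[
\cE=6r\,\Pi+2r\,z_1,\qquad w_\mu=\e^{-\cE},\qquad w_\nu=\e^{-\cE-z_1}.
\]
The underlying graph has bounded degree, and both models have $\|J\|_\infty,\|h\|_\infty\le C_1r$ for an absolute constant $C_1$.

Every $x\ne0$ has $\Pi\ge1$ or $z_1=1$. So each $\mu_s$ with $s\ge0$ is frozen at $x^*=0$. Lemma~\ref{lem:rare} with $H=-z_1$ gives $D=\Theta(p)$, where $p=\mu(z_1=1)\le\e^{-r}$. If the formula is satisfiable, then $p\ge\e^{-2r}/2$. Otherwise $p\le2^r\e^{-8r}$. A constant-factor approximation of $D$ therefore decides satisfiability.

Finally, let $n\ge r$ be the least integer with $\Lambda(n)\ge C_1r$, and add $n-r$ isolated vertices with zero field to both models. This changes neither $D$ nor the existence of oracles. Since $\Lambda(n)=\omega(\log n)$, we have $n=2^{o(r)}$. An FPRAS would thus decide the formula in time $2^{o(k)}$.
\end{proof}

\subsection{Ferromagnetic models}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(iii)]
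Let $(V_1,V_2,F)$ be a bipartite graph with $r$ vertices, at least one edge, and $i$ independent sets. Let $\lambda=Cr$ for a large constant $C=C(\alpha)$. Add two vertices $a$ and $b$. Starting from zero couplings, for each edge $(u,v)\in F$ with $u\in V_1$ and $v\in V_2$, add $\lambda$ to the couplings of $\{u,v\}$, $\{v,a\}$ and $\{u,b\}$. This defines $\mu$, with zero field. The model $\nu$ has an additional coupling $1$ on $\{a,b\}$. Every $\mu_s$ with $s\ge0$ is ferromagnetic with zero field, and so has polynomial time oracles \cite{JS93,RW99}.

Pin $\sigma_a=+1$ and $\sigma_b=-1$. The edge $(u,v)$ then contributes $\lambda(\sigma_u\sigma_v+\sigma_v-\sigma_u)$ to $\ln w_\mu$. This equals $-3\lambda$ if $(\sigma_u,\sigma_v)=(+1,-1)$, and $\lambda$ otherwise. Identify $\sigma$ with the set $\{u\in V_1:\sigma_u=+1\}\cup\{v\in V_2:\sigma_v=-1\}$. The total weight under the pinning is then
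\[
Z^{+-}=\e^{\lambda|F|}(i+\theta),\qquad 0\le\theta\le2^r\e^{-4\lambda}.
\]
By spin-flip symmetry, $p=\mu(\sigma_a\ne\sigma_b)=2Z^{+-}/Z_0$. The two constant configurations give $Z_0\ge2\e^{3\lambda|F|}$, and $Z^{+-}\le2^r\e^{\lambda|F|}$. Hence $p\le2^r\e^{-2\lambda}$.

Put $c=1-\e^{-2}$. The ratio $\nu/\mu$ equals $1/(1-cp)$ when $\sigma_a=\sigma_b$, and $(1-c)/(1-cp)$ otherwise. Therefore
\[
D=\frac12\Big(\frac c{1-cp}\Big)^\alpha\big((1-p)p^\alpha+p(1-p)^\alpha\big).
\]
For large $C$, this is $c_\alpha p\,(1+O(2^{-r}))$, where $c_1=c$ and $c_\alpha=c^\alpha/2$ for $\alpha>1$. Since $i\ge1$, we conclude that
\[
i=(1+O(2^{-r}))\,\frac{D\,Z_0\,\e^{-\lambda|F|}}{2c_\alpha}.
\]
An FPRAS for $D$, together with the counting oracle for $Z_0$, approximates $i$ to any relative error $\eps$ larger than a constant multiple of $2^{-r}$. For smaller $\eps$, enumeration takes time $\poly(r/\eps)$. This is an FPRAS for \#BIS.
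\end{proof}

\end{document}
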